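\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Variation of harmonic spans]
{Variation of harmonic spans\\ by the area method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar bordered Riemann surface with two marked points has a circular and a
radial slit mapping. They determine the $L_1$-constant $\alpha$, the
$L_0$-constant $\beta$ and the harmonic span $s=\alpha-\beta$. S.\,Hamano,
F.\,Maitani and H.\,Yamaguchi proved that $s$ is subharmonic in a smooth
pseudoconvex family of such surfaces, and is harmonic only if the family is
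trivial. We give a short proof of their theorem. The second variations of
$\alpha$ and $\beta$ are obtained together, by putting a function holomorphic in
the parameter into the classical area identity. The triviality then comes from
the identity theorem on each fiber.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $R$ be a planar Riemann surface, spread over $\mathbb C_z$ without
ramification and bounded by $C^\omega$ contours $C_1,\dots,C_\nu$. Mark two
distinct points of $R$, named by their coordinates $0$ and $\xi$. The $L_1$- and
$L_0$-\emph{principal functions} $p$ and $q$ are harmonic on
$\overline R\setminus\{0,\xi\}$. Both have the form $-\log|z|+o(1)$ at $0$, and
\[
 p=\log|z-\xi|+\alpha+o(1),\qquad q=\log|z-\xi|+\beta+o(1)\qquad\text{at }\xi .
\]
They are determined by their boundary behavior: on each $C_j$, the function $p$ is
constant and has zero flux, while $q$ has zero normal derivative. The difference
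$s=\alpha-\beta$ is M.\,Nakai's \emph{harmonic span}. It equals
$(p-q)(\xi)-(p-q)(0)$, so it is a conformal invariant of $(R,0,\xi)$.

Suppose now that $R(t)$ moves $C^\omega$ smoothly, and $\xi(t)$ holomorphically,
with $t$ in a disk $B$. S.\,Hamano, F.\,Maitani and H.\,Yamaguchi
\cite[Theorem 4.1]{HMY} proved the following: \emph{when
$\mathcal R=\bigcup_{t\in B}(t,R(t))$ is pseudoconvex, $s(t)$ is $C^\omega$
subharmonic; when it is also harmonic, it is constant, and the normalized circular
slit mappings take $\mathcal R$ biholomorphically onto a product.}

Their proof combines Hamano's variation formula for $\alpha(t)$ \cite{H1} with a
separately proved formula for $\beta(t)$. Both depend on a pointwise boundary
identity of the second order from \cite{H1}. For the triviality they use
Behnke's edge theorem \cite{Beh}, and a description of the branched covering
$d\log Q/d\log P$ on the Schottky double of $R$, where $P,Q$ are the slit mappings.
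Variation formulas of this kind are also the basis of the later papers
\cite{H2,HSY}, and we know of no other proof of the theorem.

The proof below needs none of these tools. It rests on the following observation.
Fix a fiber, and replace $w=\log P$ or $\log Q$ by a function $g$ which is
holomorphic in $t$ and has the same value and the same $\partial/\partial t$
derivative on that fiber. Up to translations, $g$ moves the slits with an
\emph{antiholomorphic} velocity. An antiholomorphic function encloses nonpositive
signed area, and the area identity turns this sign into the subharmonicity of
$\alpha$ and of $-\beta$ at once. If the velocity vanishes for both mappings, the
slits are only translated, and the identity theorem shows that they are all
translated alike. This is the triviality.

The area identity (\S2) is classical; see \cite[Chap.\,III]{AS}. Comparison with a
holomorphic section whose first derivative is suitably chosen is a familiar way to
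compute curvature, used for spaces of holomorphic forms by B.\,Berndtsson
\cite{Ber}. The boundary term in \S3 is the Levi curvature of \cite{LY,MY}, and
vector fields tangent to $\partial\mathcal R$ are used for families of Bergman
spaces by X.\,Wang \cite{W}. The theorem is proved in \S4. In \S5 we verify the
standard fact, taken for granted in \cite{HMY}, that $P$ and $Q$ are real analytic
in $(t,z)$. All fibers are planar, as in the theorem; we do not discuss the
formulas of \cite{HMY} in positive genus or its results on non-smooth variations.

\section{Slit mappings and the area identity}

\noindent Since $R$ is planar and $p,q$ have zero flux on every contour, there are
single-valued meromorphic functions $P,Q$ on $\overline R$ with $\log|P|=p$,
$\log|Q|=q$ and with principal part $1/z$ at $0$. By Koebe's theorem
(\cite[Chap.\,III]{AS}, \cite[Chap.\,VII]{N}), $P$ maps $R$ conformally onto the
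sphere $\mathbb P$ minus $\nu$ disjoint circular arcs $P(C_j)$ centered at the
origin. Let $P(C_j)$ run counterclockwise from $A_j^{(1)}$ to $A_j^{(2)}$. As $P$
is univalent on one side of $C_j$, any zero of $P'$ on $C_j$ is simple, and $P$
folds $C_j$ back there. So there are exactly two such zeros, one over each end
point.

To treat both mappings together we let
\[
 (w,\lambda,\varepsilon)=(\log P,\ \alpha,\ 1)\qquad\text{or}\qquad
 (\log Q,\ \beta,\ -1).
\]
The differential $dw$ has simple poles at $\xi$ and $0$, with residues $1$ and
$-1$. Near each contour $w$ has a single-valued branch, and the two boundary
conditions read
\begin{equation}\label{bc}
 w+\varepsilon\overline w=\text{const.}\qquad\text{on each }C_j .
\end{equation}

For smooth functions $f,g$ on $\partial R$ we put
\[
 I(f,g)=\frac i2\int_{\partial R}f\,d\overline g,\qquad I(f)=I(f,f).
\]
Thus $I(f)$ is the signed area enclosed by $f(\partial R)$. Integration by parts
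shows that $I$ is Hermitian and that $I(\overline f)=-I(f)$. Adding a constant to
$f$ on any contour does not change $I(f,g)$. If $h$ is holomorphic on
$\overline R$, then Stokes' formula gives
\[
 I(h)=D(h):=\iint_R|h_z|^2\,dx\,dy .
\]

\begin{lemma}\label{area}
If $h$ is holomorphic on $\overline R$ and $h(0)=0$, then
$I(h,w)=\pi\varepsilon\,h(\xi)$ and
\[
 2\pi\varepsilon\,\Re h(\xi)=D(h)-I(w-h).
\]
\end{lemma}

\begin{proof}
By \eqref{bc}, $d\overline w=-\varepsilon\,dw$ along $\partial R$. Hence $I(w)=0$,
and the residue theorem gives
$I(h,w)=-\frac{i\varepsilon}2\int_{\partial R}h\,dw=\pi\varepsilon\,h(\xi)$.
Now expand $I(w-h)=I(w)-2\Re I(h,w)+I(h)$.
\end{proof}

\section{Variation formulas for the $L_1$- and $L_0$-constants}

\noindent Let $B$ be a disk in $\mathbb C_t$, and let
$\mathcal R=\bigcup_{t\in B}(t,R(t))$ be a subdomain of an unramified domain
$\widetilde{\mathcal R}$ over $B\times\mathbb C_z$. From now on $\mathcal R$ is a
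$C^\omega$ smooth variation of planar surfaces, which means:
\begin{enumerate}
\item[{\bf 1.}] each $R(t)$ is connected and planar, with boundary contours
$C_1(t),\dots,C_\nu(t)$;
\item[{\bf 2.}] the closure of $\mathcal R$ in $\widetilde{\mathcal R}$ is proper
over $B$, and near each boundary point $\mathcal R=\{\varphi<0\}$ for a real
$C^\omega$ function $\varphi$ with $\varphi_z\ne0$.
\end{enumerate}
The marked points are disjoint holomorphic sections $z=0$ and $z=\xi(t)$ of
$\mathcal R$. The objects of \S2 now depend on $t$. We write $I^t,D^t$ for the two
forms on $R(t)$, and use subscripts $t,\bar t,z$ for partial derivatives.

On $\partial\mathcal R$ we put
\[
 V=-\frac{\varphi_t}{\varphi_z},\qquad
 L=\frac{\partial}{\partial t}+V\frac{\partial}{\partial z},\qquad
 k_2=\frac{\varphi_{t\bar t}+2\Re(\varphi_{z\bar t}V)+\varphi_{z\bar z}|V|^2}
          {|\varphi_z|}.
\]
These do not depend on the choice of $\varphi$. The field $L$ is tangent to
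$\partial\mathcal R$, and the numerator of $k_2$ is the Levi form of $\varphi$ on
$L$. Thus $k_2\ge0$ when $\mathcal R$ is pseudoconvex.

This section is local in $t$, so we work near one point of $B$ and call it $t=0$.
We identify a neighborhood of $\overline{R(0)}$ in $\widetilde{\mathcal R}$ with a
product $B_0\times\widehat R$, where $B_0$ is a small disk and
$R(t)\Subset\widehat R$ for $t\in B_0$. Both factors will be shrunk as needed.

\begin{lemma}\label{second}
If $g(t,z)$ is holomorphic near $\{0\}\times\partial R(0)$, then at $t=0$
\[
 \frac{\partial^2 I^t(g)}{\partial t\,\partial\bar t}
 =I^0(Lg)-\frac12\int_{\partial R(0)}k_2\,|g_z|^2\,|dz| .
\]
\end{lemma}

\begin{proof}
Let $n=\varphi_{\bar z}/|\varphi_z|$ be the outer unit normal at
$\zeta\in\partial R(0)$, so that $d\zeta=in\,|d\zeta|$. By the implicit function
theorem, $\partial R(t)$ has a $C^\omega$ parametrization
\begin{equation}\label{gamma}
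 \gamma(t,\zeta)=\zeta+tV(0,\zeta)+r(t,\zeta)\,n,\qquad \zeta\in\partial R(0),
\end{equation}
with $r$ real and $r(0,\zeta)=0$. The function $\varphi(t,\zeta+tV(0,\zeta))$ is
$O(|t|^2)$, and its coefficient of $t\bar t$ is $k_2|\varphi_z|$. The derivative of
$\varphi$ along $n$ is $2|\varphi_z|$. So $\varphi(t,\gamma)=0$ gives
$r=O(|t|^2)$ and $r_{t\bar t}(0,\zeta)=-k_2/2$.

Put $G(t,\zeta)=g(t,\gamma(t,\zeta))$, so that $I^t(g)=I^0(G)$. Since $g$ is
holomorphic, we have at $t=0$
\[
 G_t=Lg,\qquad G_{\bar t}=0,\qquad G_{t\bar t}=-\tfrac12k_2\,n\,g_z,\qquad
 d\overline G=-i\,\overline{n g_z}\,|d\zeta| .
\]
It remains to insert these in
$\partial_t\partial_{\bar t}I^0(G)=I^0(G_t)+I^0(G_{\bar t})+2\Re I^0(G_{t\bar t},G)$.
\end{proof}

We next separate the poles from $w(t,z)$. Let $F=e^{w(0,\cdot)}$ be the slit
mapping of $R(0)$. By Rouch\'e's theorem, the only zero and pole of
$F(z)-F(\xi(t))$ in $\widehat R$ are simple ones at $\xi(t)$ and $0$. Hence we can
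write
\begin{equation}\label{split}
 w=\ell+m,\qquad \ell(t,z)=\log\bigl(F(z)-F(\xi(t))\bigr),\qquad m(t,0)=0,
\end{equation}
where $m(t,\cdot)$ has no singularity on $\overline{R(t)}$. The periods of $\ell$
along the contours lie in $2\pi i\mathbb Z$ and vanish for $t=0$, so they vanish
for small $t$. Then those of $m$ vanish too, and $m$ is single-valued
\emph{because $R(t)$ is planar}. We have $m(0,z)=0$ and
\begin{equation}\label{lambda}
 \lambda(t)=\log|F'(\xi(t))|+\Re m(t,\xi(t)).
\end{equation}
The function $m$ is $C^\omega$ on $B_0\times\widehat R$ and holomorphic in $z$
(see \S5). Therefore $\lambda$ is $C^\omega$, and $w_{\bar t}=m_{\bar t}$ is a
holomorphic function on $\overline{R(t)}$ which vanishes at $z=0$.

Applying the tangent field $L$ to \eqref{bc}, and noting that
$L\overline w=\overline{w_{\bar t}}$, we find
\begin{equation}\label{key}
 Lw=-\varepsilon\,\overline{w_{\bar t}}+\text{const.}\qquad\text{on each }C_j(t).
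\end{equation}
This is the only differentiation of the boundary condition that we need.

\begin{lemma}\label{formula}
For $t\in B$,
\[
 \varepsilon\,\frac{\partial^2\lambda}{\partial t\,\partial\bar t}
 =\frac1{4\pi}\int_{\partial R(t)}k_2\,|w_z|^2\,|dz|+\frac1\pi\,D^t(w_{\bar t}).
\]
\end{lemma}

\begin{proof}
We work at $t=0$ and put
\[
 g=\ell+t\,m_t(0,z),\qquad h=w-g=m-t\,m_t(0,z).
\]
Then $g$ is holomorphic in $(t,z)$ near the boundary, and $h(t,0)=0$. By
\eqref{lambda}, $\lambda(t)-\Re h(t,\xi(t))$ is harmonic. So Lemma \ref{area} gives
\begin{equation}\label{compare}
 2\pi\varepsilon\,\lambda(t)=D^t(h)-I^t(g)+(\text{a harmonic function of }t).
\end{equation}
By Taylor's formula, $h=\bar t\,w_{\bar t}(0,z)+O(|t|^2)$ uniformly near
$\overline{R(0)}$. Hence
\[
 D^t(h)=|t|^2D^0(w_{\bar t})+O(|t|^3).
\]
It also follows that $g_z=w_z$ and $Lg=Lw$ at $t=0$, so that by \eqref{key}
\[
 I^0(Lg)=I^0(\overline{w_{\bar t}})=-D^0(w_{\bar t}).
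\]
We apply $\partial_t\partial_{\bar t}$ to \eqref{compare} and use Lemma
\ref{second} to obtain
\[
 2\pi\varepsilon\,\lambda_{t\bar t}(0)
 =2D^0(w_{\bar t})+\frac12\int_{\partial R(0)}k_2\,|w_z|^2\,|dz| .\qedhere
\]
\end{proof}

Since $w_z=2p_z$ or $2q_z$, Lemma \ref{formula} contains the second order formulas
of both \cite{H1} and \cite[Lemma 2.2]{HMY} for planar fibers.

\begin{example}{\rm
As a check, let every $R(t)$ be the unit disk, so that $k_2=0$. Then
\[
 e^w=\frac{\xi-z}{\xi z}\,(1-\overline\xi z)^{-\varepsilon},\qquad
 \lambda=-2\log|\xi|-\varepsilon\log(1-|\xi|^2).
\]
The function $w_{\bar t}=\varepsilon\,\overline{\xi'}z/(1-\overline\xi z)$ maps the
unit disk onto a disk of radius $|\xi'|/(1-|\xi|^2)$. Both sides in Lemma
\ref{formula} equal the square of this radius.}
\end{example}

\section{Subharmonicity and rigidity for the harmonic spans}

\noindent We can now prove Theorem 4.1 of \cite{HMY}, and with it Theorem 2.1 of
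that paper, which concerns $\beta$.

\begin{theorem}[Hamano--Maitani--Yamaguchi]\label{main}
Let $\mathcal R$ satisfy conditions {\bf 1} and {\bf 2} and be pseudoconvex in
$\widetilde{\mathcal R}$.
\begin{enumerate}
\item[1.] The functions $\alpha(t)$, $-\beta(t)$ and $s(t)$ are $C^\omega$
subharmonic on $B$.
\item[2.] Suppose that $s(t)$ is harmonic on $B$. Then
\begin{enumerate}
\item[(i)] $s(t)$ is constant;
\item[(ii)] $T(t,z)=\bigl(t,\,P(t,z)/A_1^{(1)}(t)\bigr)$ maps $\mathcal R$
biholomorphically onto $B\times\widetilde D_1$, where
\[
 \widetilde D_1=\mathbb P\setminus\bigcup_{j=1}^\nu
 \{\widetilde A_je^{i\theta}:0\le\theta\le\Theta_j\}
\]
with constants $\widetilde A_j\neq0$ and $0<\Theta_j<2\pi$, and $\widetilde A_1=1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Since $k_2\ge0$, assertion 1 follows from Lemma \ref{formula}. With $u=\log P$ and
$v=\log Q$, the same lemma gives
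\begin{equation}\label{lower}
 \pi\,s_{t\bar t}\ \ge\ D^t(u_{\bar t})+D^t(v_{\bar t}).
\end{equation}
Let $s$ be harmonic. Then $u_{\bar t}$ and $v_{\bar t}$ are constant on each fiber.
They vanish at $z=0$, so $u_{\bar t}=v_{\bar t}=0$. Thus $P$ is a holomorphic map
from $\mathcal R$ to $\mathbb P$, and \eqref{key} becomes
\[
 Lu=c_j(t),\qquad Lv=d_j(t)\qquad\text{on }C_j(t).
\]
The rest takes two steps.

\smallskip
{\it $1^{st}$ step. \ $c_j(t)$ does not depend on $j$.}

Fix $t$. Eliminating $V$ from the last two equations, we get
\[
 u_tv_z-v_tu_z=c_jv_z-d_ju_z\qquad\text{on }C_j(t).
\]
The functions $u_t=P_t/P$, $u_z$, $v_t$, $v_z$ are single-valued and meromorphic on
$\overline{R(t)}$. By the identity theorem the equation holds on all of
$\overline{R(t)}$, for every $j$. Its left side does not involve $j$, so
\[
 (c_j-c_1)\,v_z=(d_j-d_1)\,u_z .
\]
The residues at $\xi(t)$ give $c_j-c_1=d_j-d_1$. If this number were not zero, then
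$du=dv$ on $\overline{R(t)}$. But along $\partial R(t)$, $du$ is imaginary and $dv$
is real. Both would vanish there, hence everywhere, which is absurd. Thus
$c_j=c_1$.

\smallskip
{\it $2^{nd}$ step. \ The end points $A_j^{(k)}(t)$ are holomorphic and have
constant ratios.}

Let $A(t)=P(t,z(t))$ be one of them. The point $z(t)\in C_j(t)$ is a simple zero of
$u_z$, that is, a nondegenerate critical point of $\arg P$ on $C_j(t)$. So it moves
smoothly with $t$. Since $u_z=0$ at $(t,z(t))$, the chain rule gives
\[
 \frac{\partial\log A}{\partial\bar t}=u_{\bar t}=0,\qquad
 \frac{\partial\log A}{\partial t}=u_t=Lu=c_1(t).
\]
The right sides are the same for all end points, which proves the 2nd step.

\smallskip
Consequently $\widetilde A_j=A_j^{(1)}/A_1^{(1)}$ and
$e^{i\Theta_j}=A_j^{(2)}/A_j^{(1)}$ are constants, and $P(t,\cdot)/A_1^{(1)}(t)$
maps each $R(t)$ conformally onto the same domain $\widetilde D_1$. So $T$ is a
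holomorphic bijection, and (ii) is proved. Every $(R(t),0,\xi(t))$ is then
conformally equivalent to $(\widetilde D_1,\infty,0)$, which gives (i).
\end{proof}

Inequality \eqref{lower} gives a little more than assertion 1. The corresponding
fact for the Schiffer span is due to Hamano; see \cite{H2,H3} for this and related
results.

\begin{corollary}
If $\mathcal R$ is as in Theorem \ref{main}, then $\log s(t)$ is subharmonic on
$B$.
\end{corollary}

\begin{proof}
Let $f=\log(P/Q)$ with $f(t,0)=0$. It is holomorphic and nonconstant on
$\overline{R(t)}$, and $\Re f(t,\xi(t))=s(t)$. Lemma \ref{area} gives
$I^t(h,f)=2\pi h(\xi(t))$. Taking $h=f$, we get
$f(t,\xi(t))=s(t)=D^t(f)/2\pi>0$. Taking $h=f_{\bar t}$, we get from the Schwarz
inequality and \eqref{lower}
\[
 4\pi^2|s_{\bar t}|^2\le D^t(f)\,D^t(u_{\bar t}-v_{\bar t})
 \le 2\pi s\cdot2\pi s_{t\bar t}.\qedhere
\]
\end{proof}

\section{Analytic dependence on the parameter}

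\noindent It remains to justify the regularity used in \S3. Pseudoconvexity plays no
part here. We transfer the Dirichlet problem to a fixed domain in the usual way
(compare \cite[\S2]{DHL}). To reach the boundary we add a translation parameter, a
known device for proving analyticity (compare \cite{An}).

\begin{lemma}
The function $m$ in \eqref{split} extends to a neighborhood of
$\{0\}\times\overline{R(0)}$ as a $C^\omega$ function, holomorphic in $z$.
\end{lemma}

\begin{proof}
{\it $1^{st}$ step. \ Let $U(t,\cdot)$ be harmonic on $R(t)$, with real boundary
values which are $C^\omega$ on $\partial\mathcal R$. Then $U$ extends as a
$C^\omega$ function near $\{0\}\times\overline{R(0)}$.}

For $\zeta\in\partial R(0)$ and real $\sigma$, let $\zeta_\sigma$ be the point of
$\partial R(0)$ at signed arc length $\sigma$ from $\zeta$. Take a thin collar of
$\partial R(0)$, with normal projection $\zeta(z)$, and a smooth cutoff $\chi$
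supported in it and equal to $1$ near $\partial R(0)$. With $\gamma$ from
\eqref{gamma}, put
\[
 \Phi^{t,\sigma}(z)=z+\chi(z)\bigl(\gamma(t,\zeta(z)_\sigma)-\zeta(z)\bigr).
\]
For small $(t,\sigma)$ this is a diffeomorphism of $\overline{R(0)}$ onto
$\overline{R(t)}$. It is real analytic in $(t,\sigma)$ in the $C^3$ norm, and
$\Phi^{0,0}$ is the identity. Pulling back the Laplacian and the boundary trace, we
obtain a real analytic family of bounded operators
\[
 C^{2,1/2}(\overline{R(0)})\longrightarrow
 C^{0,1/2}(\overline{R(0)})\times C^{2,1/2}(\partial R(0)).
\]
At $(0,0)$ the operator is an isomorphism, by Schauder's theorem on the Dirichlet
problem \cite[Theorem 6.14]{GT}. By the Neumann series the inverses are real
analytic. Hence $U(t,\Phi^{t,\sigma}(\cdot))$ is real analytic in $(t,\sigma)$ with
values in $C^{2,1/2}$.

Off the collar, $U$ is therefore a normally convergent power series in $t,\bar t$
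with harmonic coefficients, so it is $C^\omega$. The collar is arbitrarily thin, so
this covers all interior points.

At a boundary point $\zeta$, the chain rule shows that
$U_z(t,\gamma(t,\zeta_\sigma))$ is a convergent power series in $t,\bar t,\sigma$.
For complex $\sigma$, the map $\sigma\mapsto\gamma(t,\zeta_\sigma)$ is a local
conformal parameter, real analytic in $t$. So the series defines a $C^\omega$
function of $(t,z)$ near $(0,\zeta)$, holomorphic in $z$. It agrees with $U_z$ on an
arc of $\partial R(t)$, and thus continues $U_z$ across that arc. Integration from
the point $\gamma(t,\zeta)$, where the value of $U$ is $C^\omega$ in $t$, continues
$U$.

\smallskip
{\it $2^{nd}$ step. \ The same holds for $m$.}

Let $\varepsilon=1$, and let $U$ have the boundary values $-\Re\ell$. By \eqref{bc},
\[
 \Re m=U+b_1(t)+\sum_{j=2}^\nu b_j(t)\,\omega_j ,
\]
where $\omega_j(t,\cdot)$ is the harmonic measure of $C_j(t)$. The 1st step applies
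to $U$ and to each $\omega_j$. The vanishing of the flux of $\Re m$ on
$C_2(t),\dots,C_\nu(t)$ is a linear system for $b_2,\dots,b_\nu$ with $C^\omega$
coefficients. Its matrix
$\bigl(\iint_{R(t)}\nabla\omega_j\cdot\nabla\omega_k\bigr)_{j,k\ge2}$ is positive
definite, so $b_2,\dots,b_\nu$ are $C^\omega$. Hence $m_z=2(\Re m)_z$ is $C^\omega$,
and so is $m=\int_0^zm_z\,dz$. For $\varepsilon=-1$ we argue in the same way with
$im$ and $i\ell$ in place of $m$ and $\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} L.\,V.\,Ahlfors and L.\,Sario, \emph{Riemann Surfaces}, Princeton
Univ. Press, 1960.

\bibitem{An} S.\,Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc.
Edinburgh Sect. A {\bf 115} (1990), 91--107.

\bibitem{Beh} H.\,Behnke, \emph{Die Kanten singul\"arer Mannigfaltigkeiten}, Abh.
Math. Sem. Univ. Hamburg {\bf 4} (1926), 347--365.

\bibitem{Ber} B.\,Berndtsson, \emph{Curvature of vector bundles associated to
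holomorphic fibrations}, Ann. of Math. {\bf 169} (2009), 531--560.

\bibitem{DHL} F.\,Deng, G.\,Huang and K.\,Liu, \emph{Period bounds for Bergman
kernel variation and the Suita defect}, arXiv:2611.09341.

\bibitem{GT} D.\,Gilbarg and N.\,S.\,Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{H1} S.\,Hamano, \emph{Variation formulas for $L_1$-principal functions and
application to the simultaneous uniformization problem}, Michigan Math. J.
{\bf 60} (2011), 271--288.

\bibitem{H2} S.\,Hamano, \emph{$C^1$ subharmonicity of harmonic spans for certain
discontinuously moving Riemann surfaces}, J. Math. Soc. Japan {\bf 65} (2013),
321--341.

\bibitem{H3} S.\,Hamano, \emph{Log-plurisubharmonicity of metric deformations
induced by Schiffer and harmonic spans}, Math. Z. {\bf 284} (2016), 491--505.

\bibitem{HMY} S.\,Hamano, F.\,Maitani and H.\,Yamaguchi, \emph{Variation formulas
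for principal functions, II: Applications to variation for harmonic spans}, Nagoya
Math. J. {\bf 204} (2011), 19--56. Statement numbers refer to arXiv:1012.0208.

\bibitem{HSY} S.\,Hamano, M.\,Shiba and H.\,Yamaguchi, \emph{Hyperbolic span and
pseudoconvexity}, Kyoto J. Math. {\bf 57} (2017), 165--183.

\bibitem{LY} N.\,Levenberg and H.\,Yamaguchi, \emph{The metric induced by the Robin
function}, Mem. Amer. Math. Soc. {\bf 92} (1991), no.\,448.

\bibitem{MY} F.\,Maitani and H.\,Yamaguchi, \emph{Variation of Bergman metrics on
Riemann surfaces}, Math. Ann. {\bf 330} (2004), 477--489.

\bibitem{N} Z.\,Nehari, \emph{Conformal Mapping}, McGraw-Hill, 1952.

\bibitem{W} X.\,Wang, \emph{A curvature formula associated to a family of
pseudoconvex domains}, arXiv:1508.00242.

\end{thebibliography}

\end{document}
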